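# Ultimate resolution of the operational phase measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** The counts of the Noh–Fougères–Mandel eight-port, or of a scan of $M$ fixed auxiliary phase shifts, give a better phase when evaluated with the Poissonian likelihood than with the operational formula. For Poissonian signals the gain in variance is only a constant factor. Here the input state and the evaluation are optimized together. For $N$ bosons in two paths and a completely unknown phase, the least mean square error is proved to be of exact order $N^{-5/4}M^{-1/4}$ for $4\le M\le N^{1/3}$. It is attained by an explicit squeezed state and one corrected likelihood step, and no other choice of shifts or their weights improves the order. The operational formula stays at the shot noise level for every input state.

## 1 Introduction

What an interferometer can resolve depends on the state sent into it, on its optics, and on the rule that turns counts into a number. If only one of these is varied, a limit of the rule is easily mistaken for a limit of the apparatus. The operational quantum phase is an instance of this difficulty.

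Noh, Fougères and Mandel (NFM) [1] defined the phase through a joint measurement of its sine and cosine. Řeháček et al. [2] identified this prescription with Gaussian maximum likelihood estimation. In a neutron experiment they found that the Poissonian likelihood raises the frequency of hits in a phase window by about 6%. A later analysis [3] showed that, at high intensity and unit visibility, the variance can be halved and no more. Both works assume Poissonian signals.

Nonclassical inputs are known to help in other settings. Feedback brings a completely unknown phase close to the Heisenberg variance $N^{-2}$, whereas the best scaling found in [4] without feedback was $N^{-1}$. Heisenberg scaling is also reached with sequences of different probes [5], and in the Cramér–Rao sense [6]. Readout in two quadratures widens the range of atomic clocks [7], where the curvature of the Bloch sphere limits the useful squeezing [8]. The closest result is that of Chwedeńczuk et al. [9]. They applied the one-particle likelihood to a continuously resolved fringe of Gaussian squeezed states, and obtained a variance $2N^{-4/3}$ per run in the limit of many runs. To our knowledge, the optimum for one pulse, finitely many counters and a completely unknown phase has not been determined, even for the eight-port.

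Its order is determined here, with the following consequences. i) The eight-port beats the shot noise by a power of $N$ without feedback, its optimal variance being of order $N^{-5/4}$. ii) This order cannot be improved by any two-mode state or estimator. iii) Further counters lower the variance as $M^{-1/4}$, up to $M\approx N^{1/3}$. iv) The difference in hit frequency used as a test in [2] can be made to approach 100%.

Section 2 states the result and treats the NFM formula. Section 3 constructs the optimal scheme, and Section 4 proves the lower bound. Section 5 returns to the window test.

## 2 Statistical formulation of the phase measurement

Let the path states be $|{\uparrow}\rangle,|{\downarrow}\rangle$, and let $|k\rangle$ be the symmetric state with $k$ of the $N$ particles in path $\downarrow$. After the phase shift an arbitrary input reads $\psi_\theta=\sum_k\psi_ke^{ik\theta}|k\rangle$. The paths enter a lossless passive network whose other inputs are empty.

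Call the network *balanced* if each of its $M$ outputs is fed equally by both paths. Up to output phases, it then acts on each particle as

$$W|{\uparrow}\rangle=\sum_m\sqrt{\mu_m}\,|m\rangle,\qquad W|{\downarrow}\rangle=\sum_m\sqrt{\mu_m}\,e^{-i\varphi_m}|m\rangle, \tag{1}$$

with $\mu_m>0$, $\sum\mu_m=1$ and $\sum\mu_me^{i\varphi_m}=0$. Registering the counts $n_m$ amounts to measuring every particle with

$$E_m=\mu_m(1+\sigma_{\varphi_m}),\qquad \sigma_\varphi=e^{-i\varphi}|{\uparrow}\rangle\langle{\downarrow}|+e^{i\varphi}|{\downarrow}\rangle\langle{\uparrow}|,$$

and ignoring the order of the outcomes $m_1,\dots,m_N$.

The *regular scan* has $\mu_m=1/M$ and $\varphi_m=2\pi m/M$. For $M=4$ it is the NFM eight-port. Its operational, or discrete Fourier, phase is

$$\theta_{\rm NFM}=\arg\sum_mn_me^{i\varphi_m},$$

with any convention when the sum vanishes. An estimator $\hat\theta$ is judged by

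$$R=\big\langle\,\mathbb E\,|e^{i\hat\theta}-e^{i\theta}|^2\big\rangle_\theta ,$$

where $\mathbb E$ averages over outcomes and $\langle\cdot\rangle_\theta$ averages uniformly over $\theta$. Differences of phases are taken modulo $2\pi$. The letters $c,C$ denote positive absolute constants, which may change from line to line.

**Theorem.**

**(A)** For the regular scan with $M\ge4$, every input and every $\theta$,
$$\Pr(|\theta_{\rm NFM}-\theta|\le\Delta)\le C(\sqrt N\,\Delta+N^{-1/2}).$$
In particular, the NFM formula has $R\ge c/N$.

**(B)** For the regular scan with $4\le M\le N^{1/3}$, there are an input and an estimator with
$$R\le C\,N^{-5/4}M^{-1/4}.$$

**(C)** For every balanced network with $M$ outputs, every input and every estimator,
$$R\ge c\,N^{-5/4}\min(M,N^{1/3})^{-1/4}.$$

The lower bounds extend to mixed inputs and randomized estimators by linearity. It suffices to prove the theorem for large $N$. Indeed $R\le4$ always, and Eq. (9) below gives $R\ge(N+1)^{-2}$.

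To prove (A), put $X=\sum_mn_m\sin(\varphi_m-\theta)$. Its characteristic function is $\langle\psi_\theta|K^{\otimes N}|\psi_\theta\rangle$, where for $M\ge4$

$$K=\sum_me^{i\lambda\sin(\varphi_m-\theta)}E_m=1+\frac{i\lambda}2\sigma_{\theta+\pi/2}-\frac{\lambda^2}4+O(|\lambda|^3).$$

Thus $K^\dagger K=1-\lambda^2/4+O(|\lambda|^3)$, and $|\mathbb Ee^{i\lambda X}|\le e^{-N\lambda^2/16}$ for $|\lambda|$ below an absolute constant $\lambda_0$. Esseen's inequality [10] states that

$$\Pr(|X|\le y)\le Cy\int_{-1/y}^{1/y}|\mathbb Ee^{i\lambda X}|\,d\lambda .$$

A hit of the window implies $|X|\le N\Delta$, so $y=\max(N\Delta,1/\lambda_0)$ gives the first assertion. The second follows on taking $\Delta=c/\sqrt N$ with $c$ small.

Two scales will be used below. With $M_*=\min(M,N^{1/3})$, put

$$\eta=(NM_*)^{-1/4},\qquad \delta=(N\eta)^{-1/2},\qquad\text{so that}\qquad \delta\le\eta\le1/M_* .$$

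The bounds in (B) and (C) are then both of order $\eta/N=(N\delta)^{-2}$.

## 3 Phase estimation with a squeezed input

This section proves (B), so $M_*=M$.

**The state.** Let $s_\varphi$ be the average of $\sigma_\varphi$ over the particles. Let $|n\rangle_-$ be the symmetric state with $n$ particles in $|-\rangle$ and the rest in $|+\rangle$, where $|\pm\rangle=(|{\uparrow}\rangle\pm|{\downarrow}\rangle)/\sqrt2$. With $j_n=\sqrt{(n+1)(N-n)}$,

$$Ns_{\pi/2}|n\rangle_-=-ij_n|n+1\rangle_-+ij_{n-1}|n-1\rangle_- .$$

Take $L=\lceil N\delta^2\rceil$ and

$$\psi\propto\sum_{l=0}^{L-1}\rho_l\Big(1-\frac lL\Big)|2l\rangle_-,\qquad \rho_0=1,\quad \rho_{l+1}=\rho_l\,\frac{j_{2l}}{j_{2l+1}} .$$

Since $4L\le N$, the $\rho_l$ do not increase, and the squared norm of the sum is at least $\frac18\sum_{l<L}\rho_l^2$. Applying $Ns_{\pi/2}$ to the sum gives the coefficient $-ij_{2l}\rho_l/L$ on $|2l+1\rangle_-$, and $j_{2l}^2\le2LN$. Therefore

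$$\|s_{\theta+\pi/2}\psi_\theta\|\le\frac4{N\delta},\qquad\|(1-s_\theta)\psi_\theta\|\le8\delta^2 . \tag{2}$$

**A preliminary phase.** Let $g_m$ be one of $\pm\sin(\varphi_m-\theta)$ or $\frac12-\cos(\varphi_m-\theta)$, and put $K=\sum e^{\lambda g_m}E_m$. In the eigenbasis of $\sigma_\theta$ let $B={\rm diag}(1,\frac12)$.

The matrix $BKB$ has diagonal entries $1+O(\lambda^2)$ and $\frac14+O(\lambda)$, and off-diagonal entries $O(\lambda)$. Its norm is therefore $1+O(\lambda^2)$. Moreover $\psi_\theta=B^{\otimes N}\psi'$ with $\|\psi'\|\le4^L$. Hence, for small $\lambda$,

$$\mathbb E\exp\Big(\lambda\sum_mn_mg_m\Big)\le16^Le^{CN\lambda^2}.$$

For a sufficiently large absolute $C_1$, Markov's inequality gives $\Pr(\sum n_mg_m>C_1N\delta)\le e^{-N\delta^2}$. Using all three choices of $g$,

$$\Pr(|\theta_{\rm NFM}-\theta|>4C_1\delta)\le3e^{-N\delta^2}\le C\eta/N . \tag{3}$$

**The estimator.** Round $\theta_{\rm NFM}$ to the nearest point $\vartheta$ of a regular grid of $\lceil1/\delta\rceil$ phases, and put $u_m=\varphi_m-\vartheta$. Call an output *dark* if $u_m$ is closer than $\eta$ to $\pi$. At most one output is dark, because $\eta\le1/M$. Let a prime on a sum exclude it, and define

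$$\hat\theta=\vartheta+\frac1b\Big[\frac1N{\sum_m}'n_m\tan\frac{u_m}2-a\Big],\qquad a=\frac1M{\sum_m}'\sin u_m,\quad b=\frac1M{\sum_m}'(1-\cos u_m). \tag{4}$$

If no output is dark, then $a=0$, $b=1$, and (4) is one scoring step for the Poissonian likelihood of [2] at unit visibility. In every case $|a|\le1/M$ and $b\ge\frac12$. Rounding the starting point is Le Cam's device [11], and permits $\vartheta$ to be treated as fixed.

**Its error.** Fix $\vartheta$ with $|\theta-\vartheta|\le C\delta$, and write $\hat\theta_\vartheta$ for (4). Let $f_m=\tan(u_m/2)$, except that $f_m=0$ at a dark output. Put $H=\frac1M\sum f_m$ and $Q=\frac1M\sum f_m^2$. Direct summation gives

$$F:=\sum_mf_mE_m=a+(H-a)(1-\sigma_\vartheta)+b\,\sigma_{\vartheta+\pi/2}.$$

The operator $Y=\sum f_m^2E_m-F^2$ is positive. In the eigenbasis of $\sigma_\vartheta$ its diagonal entries are $b-b^2-a^2\le1-b$ and a number at most $2Q$. A positive $2\times2$ matrix is bounded by twice its diagonal part, so

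$$Y\le2(1-b)+2Q(1-\sigma_\vartheta). \tag{5}$$

Separating equal and unequal particle indices in the square yields

$$\mathbb E(\hat\theta_\vartheta-\theta)^2=\Big\|\Big[s_{\vartheta+\pi/2}-(\theta-\vartheta)+\frac{H-a}b(1-s_\vartheta)\Big]\psi_\theta\Big\|^2+\frac{\langle Y\rangle}{Nb^2}, \tag{6}$$

where $\langle Y\rangle$ is the one-particle expectation. Rotate (2) through the angle $\theta-\vartheta$ and use $\delta^4\le1/N\le\delta^2$. This gives

$$\|[s_{\vartheta+\pi/2}-(\theta-\vartheta)]\psi_\theta\|\le\frac C{N\delta},\qquad\|(1-s_\vartheta)\psi_\theta\|\le C\delta^2 . \tag{7}$$

Let $v\le\pi/M$ be the distance from $\vartheta+\pi$ to the nearest $\varphi_m$, and let $\omega=1/\max(v,\eta)\ge M/\pi$. Then

$$|H-a|\le C\omega/M,\qquad Q\le C\omega^2/M,\qquad 1-b\le2\eta^2\omega^2/M .$$

For the first bound use $\sum_m\cot(y+\pi m/M)=M\cot My$. It gives $|H|=\cot(Mv/2)$ without a dark output, and $|H|=|\cot(Mv/2)-M^{-1}\cot(v/2)|\le C$ with one. The second follows by summing the inverse squared distances of the outputs from $\vartheta+\pi$. The third holds because $\omega=1/\eta$ whenever $b\ne1$.

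Inserting these bounds, (5) and (7) into (6), and using $\delta^4/M^2=\eta^2/(MN)=\eta^6$, we obtain

$$\mathbb E(\hat\theta_\vartheta-\theta)^2\le C\big(\eta/N+\omega^2\eta^6\big). \tag{8}$$

Outside the event in (3), the squared error of $\hat\theta$ is at most the sum of the squared errors of the $\hat\theta_\vartheta$ over grid points within $C\delta$ of $\theta$. Hence $R$ is at most $C$ times the grid average of the right side of (8).

The function $1/\omega$ is 1-Lipschitz and at least $\delta$. The grid average of $\omega^2$ is therefore comparable to its average over the circle, which is at most $M/\eta$. Since $M\eta^5=\eta/N$, part (B) follows.

## 4 Limit imposed by the dark fringes

This section proves (C). An estimator that is accurate for one state will be shown to be nearly unbiased on a whole band of coherent states of different visibility. Near the dark fringes these states cannot all be served at once.

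Suppose that $R\le r:=\kappa\eta/N$, where $\kappa$ is a small absolute constant to be fixed later. The constants $c,C$ do not depend on $\kappa$, and $N$ is large in terms of $\kappa$.

### 4.1 A band of number states

Let $V$ be $W^{\otimes N}$ restricted to symmetric states. Let $T$ be multiplication by $e^{i\hat\theta}$ on the outcomes $(m_1,\dots,m_N)$. For $1\le k\le N$ choose unimodular $\gamma_k$ minimizing

$$d_k=\|TV|k\rangle-\gamma_kV|k-1\rangle\|\le\sqrt2 .$$

Set $d_0=d_{N+1}=1$, and $\psi_k=0$ outside $[0,N]$. Parseval's identity gives

$$R=\sum_k\big\|\psi_kTV|k\rangle-\psi_{k-1}V|k-1\rangle\big\|^2\ge\sum_k\Big[(|\psi_k|-|\psi_{k-1}|)^2+|\psi_k\psi_{k-1}|\,d_k^2\Big]. \tag{9}$$

Divide the integers into blocks of length $\ell=\lfloor1/(2\sqrt r)\rfloor$. Some block $\{k_0+1,\dots,k_0+\ell\}$ has weight $\sum|\psi_k|^2=\ell A^2>0$ and contributes at most $r\ell A^2$ to the last sum.

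By the Cauchy–Schwarz inequality, $|\psi_k|$ varies by at most $\ell\sqrt rA\le A/2$ for $k_0\le k\le k_0+\ell$. It is therefore at least $A/2$ there. The block thus lies in $[1,N]$, and on it $\sum d_k^2\le4\ell r$.

With $b_k(q)=\binom Nkq^k(1-q)^{N-k}$, define

$$\varepsilon^2(q)=\sum_kb_k(q)\,(d_k^2+d_{k+1}^2).$$

Consider the interval $k_0+\ell/4\le Nq\le k_0+3\ell/4$. For $q$ in it, Hoeffding's inequality [12] bounds the binomial weight of $k\le k_0$ and $k\ge k_0+\ell$ by $2e^{-\ell^2/8N}\le r$. Since $\int_0^1b_k\,dq=1/(N+1)$, the mean of $\varepsilon^2$ over the interval is at most $Cr$.

In the variable $Z=1-2q$ the interval has length $4D$, where

$$D=\ell/4N,\qquad c\,\delta/\sqrt\kappa\le D\le C\,\delta/\sqrt\kappa .$$

One of its outer quarters lies in $|Z|\ge D$. Exchanging the paths preserves the form of the problem and reverses $Z$. We may thus assume that there is an interval

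$$J=[z,z+D],\qquad z\ge D,\qquad \int_J\varepsilon^2\,dZ\le CrD . \tag{10}$$

### 4.2 Coherent states as probes

Put $x=e^{t+i\theta}$ and $\varrho=|x|^2<1$, with $q=\varrho/(1+\varrho)$ and hence $Z=-\tanh t$. Define

$$|x\rangle=\frac{|{\uparrow}\rangle+x|{\downarrow}\rangle}{\sqrt{1+\varrho}},\qquad|x^\perp\rangle=\frac{-|x|\,|{\uparrow}\rangle+e^{i\theta}|{\downarrow}\rangle}{\sqrt{1+\varrho}},\qquad \xi=|x\rangle^{\otimes N}.$$

Let $U|k\rangle=\gamma_k|k-1\rangle$ and $U|0\rangle=0$. The errors

$$e_1=\|(TV-VU)\xi\|,\qquad e_2=\|(T^\dagger V-VU^\dagger)\xi\|$$

satisfy $\langle e_1^2+e_2^2\rangle_\theta=\varepsilon^2$ by Parseval's identity. Write $e=e_1+e_2$.

From now on $\mathbb E$ refers to the input $\xi$, for which the outcomes are independent. With $y_m=xe^{-i\varphi_m}$, their probabilities are $p_m=\mu_m|1+y_m|^2/(1+\varrho)>0$. Introduce

$$w_m=\frac{\langle m|W|x^\perp\rangle}{\langle m|W|x\rangle}=\frac{y_m-\varrho}{|x|(1+y_m)},\qquad\tau=\mathbb Ew^2 .$$

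Up to centring and scale, $w_m$ is the weak value of the path, whose role in phase sensitivity is discussed in [13]. One has $\mathbb Ew=0$, $\mathbb E|w|^2=1$, $|\tau|\le1$, and

$$(\partial_t-i\partial_\theta)\ln p_m=\sqrt{1-Z^2}\;w_m . \tag{11}$$

To compute $\tau$, note that $\bar y_m=\varrho/y_m$, so that

$$\frac{\varrho(1+\varrho)}{\mu_m}\,p_mw_m^2=y_m-(1+\varrho)+\frac{\varrho^3}{y_m}+\frac{(1+\varrho)^2(1-\varrho)}{1+y_m}.$$

The terms in $y_m$ and $1/y_m$ sum to zero by (1). This leaves

$$1+\tau=\zeta\,[h(x)-Z],\qquad \zeta=\frac{2Z}{1-Z^2},\qquad h(x)=\sum_m\mu_m\frac{1-y_m}{1+y_m}. \tag{12}$$

The function $h$ is holomorphic in the unit disc, and $h(0)=1$. The mean value property therefore gives $\langle\tau^n\rangle_\theta=(-\varrho)^n$ for all $n\ge1$.

Let $|n;x\rangle$ be the symmetric state with $n$ particles in $|x^\perp\rangle$ and the rest in $|x\rangle$. The ratio of the outcome amplitudes of $V|n;x\rangle$ and $V\xi$ is

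$$\Pi_n=\binom Nn^{-1/2}\sum_{j_1<\dots<j_n}w_{m_{j_1}}\cdots w_{m_{j_n}} .$$

As in Hoeffding's decomposition [11], independence gives $\mathbb E\,\Pi_n\bar\Pi_{n'}=\delta_{nn'}$ and $\mathbb E\,\Pi_n\Pi_{n'}=\delta_{nn'}\tau^n$.

Because $U$ lowers $k$ by one,

$$U\xi=e^{i\theta}\sum_n\alpha_n|n;x\rangle,\qquad U^\dagger\xi=e^{-i\theta}\sum_n\beta_n|n;x\rangle ,$$

with $\alpha_n,\beta_n$ depending on $t$ only, and $\beta_0=\bar\alpha_0$. Consequently

$$\mathbb E\Big|e^{i(\hat\theta-\theta)}-\sum_n\alpha_n\Pi_n\Big|^2=e_1^2,\qquad \mathbb E\Big|e^{i(\hat\theta-\theta)}-\sum_n\bar\beta_n\bar\Pi_n\Big|^2=e_2^2 . \tag{13}$$

### 4.3 Location of the band

By (13) and the triangle inequality,

$$\sum_{n\ge1}\big[\,|\alpha_n|^2+|\beta_n|^2-2\,{\rm Re}(\alpha_n\beta_n\tau^n)\big]\le e^2 .$$

Average over $\theta$ and use $1-\varrho^n\ge1-\varrho\ge Z$. For $\Omega=\sum_{n\ge1}(|\alpha_n|^2+|\beta_n|^2)$ this gives $Z\Omega\le2\varepsilon^2$.

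Two identities relate $\Omega$ to $\alpha_0$. First, $\Omega=2-b_0-b_N-2|\alpha_0|^2$, where $b_0+b_N\le\varepsilon^2$. Second, the number operator $\hat k$ obeys $[\hat k,U]=-U$ and $\partial_t\xi=(\hat k-Nq)\xi=\sqrt{Nq(1-q)}\,|1;x\rangle$. Therefore

$$\alpha_0=\sqrt{Nq(1-q)}\,(\bar\beta_1-\alpha_1),\qquad\partial_t\alpha_0=\sqrt{Nq(1-q)}\,(\bar\beta_1+\alpha_1).$$

It follows that

$$1-|\alpha_0|^2\le\frac{3\varepsilon^2}{2Z},\qquad|\alpha_0|^2\le\frac{N\varepsilon^2}Z,\qquad|\partial_t\alpha_0|^2\le\frac{N\varepsilon^2}Z . \tag{14}$$

Adding the first two bounds gives $Z\le3N\varepsilon^2$. With (10),

$$D\le z\le C\kappa\eta . \tag{15}$$

If $M\ge N^{1/3}$, then $\delta=\eta$, and (15) is already impossible for small $\kappa$. Assume from now on that $M<N^{1/3}$.

On $J$ we have $z\le Z\le2z\ll1$, so $|dt/dZ|$ lies between 1 and 2. By (10) and (14), the oscillation of $\alpha_0$ on $J$ is at most $C\sqrt{NrD}\le C\kappa\eta$. At some point of $J$ we also have $1-|\alpha_0|^2\le Cr/D$. Both quantities tend to zero, so there is a unimodular constant $\alpha_*$ with

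$$|\alpha_0-\alpha_*|\le\tfrac12\quad\text{on }J. \tag{16}$$

### 4.4 A direction in which the mean estimate is nearly constant

Let $G(t,\theta)=\mathbb Ee^{i\hat\theta}$ and $G_0=e^{i\theta}\alpha_0(t)$. By (13), $|G-G_0|\le e$. Consider the complex vector field

$$\mathcal L=(1-\tau)\partial_t-i(1+\tau)\partial_\theta .$$

By (11), its derivative of the $N$-particle log-likelihood is $\sqrt{N(1-Z^2)}\,(\Pi_1-\tau\bar\Pi_1)$. Furthermore,

$$\mathbb E[\Pi_n(\Pi_1-\tau\bar\Pi_1)]=0\quad\text{for all }n,\qquad\mathbb E|\Pi_1-\tau\bar\Pi_1|^2=1-|\tau|^2 .$$

The first relation in (13) thus gives $|\mathcal LG|\le e_1\sqrt{N(1-|\tau|^2)}$. The second gives the same bound for $\bar{\mathcal L}G$, with $e_2$ in place of $e_1$.

For any function $g(t,\theta)$, form the real vector field

$$\mathcal Y={\rm Im}(g\mathcal L)=Y_1\partial_t-Y_2\partial_\theta,\qquad Y_1={\rm Im}[g(1-\tau)],\quad Y_2={\rm Re}[g(1+\tau)].$$

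It satisfies

$$|\mathcal YG|\le e\,|g|\sqrt{N(1-|\tau|^2)} . \tag{17}$$

### 4.5 Counting the dark fringes

The number of outputs enters through the choice of $g$. Put $\Lambda=1/(M\eta)\ge1$. By (15), $\Lambda MZ\le\frac14$ on $J$ if $\kappa$ is small.

The function $h$ is rational of degree at most $M$. It has positive real part in the disc, and it is imaginary on the unit circle away from its poles, which are the dark fringes. Therefore

$$S(x)=\frac{h-\Lambda}{h+\Lambda}=\sum_{n\ge0}S_nx^n,\qquad S_0=\frac{1-\Lambda}{1+\Lambda}\le0,$$

is a Blaschke product of degree at most $M$. Its norm and winding number on the unit circle give

$$\sum_n|S_n|^2=1,\qquad\sum_nn|S_n|^2\le M .$$

Write $\|f\|_\theta^2=\langle|f|^2\rangle_\theta$ and $\nabla=(\partial_t,\partial_\theta)$. Since $1-\varrho^n\le2nZ$ and $n\varrho^n\le1/Z$,

$$\langle1-|S|^2\rangle_\theta\le2MZ,\qquad\|\nabla S\|_\theta^2\le2M/Z . \tag{18}$$

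The quantity $\nu(t)=\|S-S_0\|_\theta^2=4\Lambda/(1+\Lambda)^2-\langle1-|S|^2\rangle_\theta$ consequently satisfies

$$\frac1{1+\Lambda}\le\nu\le\min\Big(1,\frac4\Lambda\Big).$$

Its series also gives $|\partial_t\nu|\le2M$. Now choose

$$g=(1-S)\,\Gamma,\qquad\Gamma=\bar S-S_0+\frac\nu{1-S_0}.$$

Then $gh=\Lambda(1+S)\Gamma$, and the mean value property gives $\langle g\rangle_\theta=0$ and $\langle gh\rangle_\theta=(1+\Lambda)\nu$. By (12),

$$\langle Y_1\rangle_\theta=0,\qquad\langle Y_2\rangle_\theta=\zeta(1+\Lambda)\nu\ge2z . \tag{19}$$

Three further estimates are needed. First, $|\Gamma|\le3$ and $\|\Gamma\|_\theta^2\le2\nu$, so

$$\|Y_1\|_\theta+\|Y_2\|_\theta\le C/\sqrt\Lambda . \tag{20}$$

Second, $1-|\tau|^2\le2\,{\rm Re}(1+\tau)\le2\zeta\,{\rm Re}\,h$, and $|1-S|^2\,{\rm Re}\,h=\Lambda(1-|S|^2)$. With (18),

$$\big\|g\sqrt{1-|\tau|^2}\big\|_\theta\le Cz\sqrt{M\Lambda}. \tag{21}$$

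Third, (18) and $MZ\le1$ show that $\|\nabla\Gamma\|_\theta$ and $\|\nabla g\|_\theta$ are at most $C\sqrt{M/z}$. In the expression

$$g(1+\tau)=\zeta\,[\Lambda(1+S)-Z(1-S)]\,\Gamma ,$$

differentiating $S$ or $\Gamma$ contributes at most $Cz\Lambda\sqrt{M/z}$ to the norm. Differentiating $\zeta$ or $Z$ contributes at most $C\Lambda\|\Gamma\|_\theta\le C\sqrt\Lambda$. Since $z\Lambda\le1$,

$$\|\nabla Y_1\|_\theta+\|\nabla Y_2\|_\theta\le C\sqrt{M/z}. \tag{22}$$

### 4.6 The contradiction

Let $\chi(t)$ be the tent function of height one on the $t$-interval corresponding to $J$. Thus $\int\chi\,dt\ge cD$ and $|\chi'|\le C/D$. Since $e^{-i\theta}\mathcal YG_0=Y_1\partial_t\alpha_0-iY_2\alpha_0$, relations (16) and (19) give

$$\Big|\int\chi\,\langle e^{-i\theta}\mathcal YG_0\rangle_\theta\,dt\Big|\ge czD .$$

After integration by parts, the same integral equals

$$\int\chi\,\langle e^{-i\theta}\mathcal YG\rangle_\theta\,dt+\int\big\langle(G-G_0)\,{\rm div}(\chi e^{-i\theta}\mathcal Y)\big\rangle_\theta\,dt .$$

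By (10), $\int_J\|e\|_\theta^2\,dt\le CrD$. Apply the Cauchy–Schwarz inequality, with (17) and (21) in the first term, and with (20) and (22) in the second. The result is

$$czD\le CD\sqrt r\,\Big[z\sqrt{NM\Lambda}+\frac1{D\sqrt\Lambda}+\sqrt{\frac Mz}\,\Big].$$

Divide by $zD$ and use $z\ge D\ge c\delta/\sqrt\kappa$. Then

$$c\le\sqrt{rNM\Lambda}+\sqrt{\frac r{D^4\Lambda}}+\sqrt{\frac{rM}{D^3}}\le C\Big(\kappa^{1/2}+\kappa^{3/2}+\kappa^{5/4}\sqrt{\delta/\eta}\Big).$$

As $\delta\le\eta$, this is false for a sufficiently small absolute $\kappa$. Hence $R>\kappa\eta/N$, which proves (C).

## 5 Comparison of the two evaluations

Following [2], let $\Delta E$ be the probability that the improved estimate hits a window around the true phase, minus the same probability for $\theta_{\rm NFM}$. Here the window has half-width $\Delta$, and both probabilities are averaged over $\theta$. Both estimates are formed from the same counts, with the input of Section 3. Part (A), together with Markov's inequality applied to (B), gives

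$$\Delta E\ge1-C\Big(\frac{N^{-5/4}M^{-1/4}}{\Delta^2}+\sqrt N\,\Delta+N^{-1/2}\Big).$$

For the eight-port and $\Delta=N^{-7/12}$ this reads $\Delta E\ge1-CN^{-1/12}$. The ratio of the two mean square errors is at least $c(NM)^{1/4}$, in place of the factor two available for Poissonian signals [3].

A fluctuating particle number does not evade the limit. Counting reveals $N$, so (C) applies in each number sector. By convexity, every two-mode input with mean number $\bar N$ has

$$R\ge c\,(\bar N+1)^{-5/4}M^{-1/4}.$$

## 6 Conclusion

The shot noise limit of the operational phase belongs to the NFM formula and is not a property of the detection scheme. With the best input and evaluation, the eight-port has a variance of exact order $N^{-5/4}$, and an $M$-step scan has $N^{-5/4}M^{-1/4}$ for $M\le N^{1/3}$. What prevents further improvement is the behaviour near the dark fringes. The order $N^{-4/3}$ found in [9] for a continuous fringe is reached, in a single run, only when the number of counters is at least of order $N^{1/3}$.

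The result concerns orders of magnitude, and the constants have not been optimized. It assumes a lossless balanced network that reads all shifts simultaneously. Unbalanced networks are not covered, and a fixed rate of loss restores the $1/N$ scaling asymptotically [14]. An experimental test would therefore call for squeezed condensates or light, rather than the independent thermal neutrons of [2].

## References

1. J. Noh, A. Fougères and L. Mandel, Phys. Rev. Lett. **67**, 1426 (1991); Phys. Rev. A **45**, 424 (1992).
2. J. Řeháček, Z. Hradil, M. Zawisky, S. Pascazio, H. Rauch and J. Peřina, arXiv:quant-ph/9904047.
3. J. Řeháček, Z. Hradil, M. Dušek, O. Haderka and M. Hendrych, arXiv:quant-ph/9910092.
4. D. W. Berry and H. M. Wiseman, Phys. Rev. Lett. **85**, 5098 (2000); D. W. Berry, H. M. Wiseman and J. K. Breslin, Phys. Rev. A **63**, 053804 (2001).
5. B. L. Higgins, D. W. Berry, S. D. Bartlett, M. W. Mitchell, H. M. Wiseman and G. J. Pryde, arXiv:0809.3308.
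6. L. Pezzè and A. Smerzi, arXiv:0705.4631.
7. W. Li, S. Wu, A. Smerzi and L. Pezzè, arXiv:2104.14309; R. Kaubruegger and A. M. Kaufman, arXiv:2512.02202, Sec. 5.5.
8. A. André, A. S. Sørensen and M. D. Lukin, arXiv:quant-ph/0401130.
9. J. Chwedeńczuk, P. Hyllus, F. Piazza and A. Smerzi, arXiv:1108.2785.
10. C. G. Esseen, Z. Wahrscheinlichkeitstheorie verw. Geb. **9**, 290 (1968).
11. A. W. van der Vaart, *Asymptotic Statistics* (Cambridge University Press, 1998), Secs. 5.7 and 11.4.
12. W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).
13. H. F. Hofmann, arXiv:1005.4741.
14. J. Kołodyński and R. Demkowicz-Dobrzański, arXiv:1006.0734.
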